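# Dynamical Quantum Phase Transitions in Atomic Interferometers up to the Mean-Field Interaction Scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interactions produce Schrödinger's cats in a two-mode interferometer, and the Loschmidt echo displays dynamical quantum phase transitions when the cats appear. These transitions have been derived only for $UN^2\ll J$, where $U$ is the interaction, $J$ the tunneling and $N$ the particle number. Here, we prove that they persist for $UN\ll J$, that they occur at every rational fraction of the revival time, and that they disappear when $UN/J$ reaches a small constant. At finite $UN^2/J$ we obtain the exact rate function. Above a critical value, Loschmidt zeros line a whole interval of real time, whose edge is a transition with exponent $3/2$. For $J/N^2\ll U\ll J/N$, the transition is subextensive and its rate function is a discontinuous sawtooth.

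---

Interactions dephase the Rabi oscillations of an atomic interferometer, but the discrete spectrum later brings about revivals [1,2]. At rational fractions of the revival time, a quadratic spectrum splits the initial state into finitely many macroscopically distinct copies [3–5]. For Gaussian level populations, a cubic term deforms the revival peaks into damped Airy functions [6].

A dynamical quantum phase transition (DQPT) concerns the exponentially small echo between such peaks. It is a singularity of the rate function $\lambda=-\lim_{N\to\infty}N^{-1}\ln|G(t)|^2$, where $G(t)=\langle\psi(0)|e^{-i\hat Ht}|\psi(0)\rangle$, and it arises when zeros of $G$ approach the real time axis [7]. Collective models have mostly been studied on the time scale of the mean-field motion [8–10]. Lyu and Zhou [11] found DQPTs at the much later time $t^*=\pi/U$, when a cat forms. They assumed $UN^2\ll J$, kept the spectrum to first order in $U$, and estimated that higher orders are negligible if $UN^{3/2}\ll J$. A truncated spectrum does not control an exponentially small amplitude, however, so the range of these transitions has remained open.

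In this Letter, we determine that range without truncating the Hamiltonian. The rate function of Ref. [11] is the limit $UN^2/J\to0$, at one particular time, of a family that we compute in closed form. We find two further types of singularity and show that $UN\ll J$ is the sharp condition for the transitions. The exact spectrum has an analytic continuation in the level index, uniformly in $N$, and this makes a rigorous saddle-point analysis possible. Proofs are given in the Supplemental Material.

***Hamiltonian.*** We set $\hbar=J=1$ and consider

$$\hat H=-(\hat a_1^\dagger\hat a_2+\hat a_2^\dagger\hat a_1)+\frac U4(\hat n_1-\hat n_2)^2,\qquad|\psi(0)\rangle=|N,0\rangle. \tag{1}$$

The two relevant couplings are $u=UN$ and $\kappa=UN^2$. We take $U>0$, since conjugation by $(-1)^{\hat n_2}$ shows that $U\to-U$ replaces $G(t)$ by its complex conjugate. $N$ may be even or odd. Throughout, $u\le u_1$, where $u_1>0$ is a small absolute constant.

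Let $E_0<\dots<E_N$ be the exact energies and $y_n=2n/N-1$. Let $\varepsilon(y)$ be the polynomial of degree at most $N$ with $E_n=N\varepsilon(y_n)$. For every $R$, and $u$ below a constant depending only on $R$, we prove

$$\varepsilon(y)=y+\frac u8\Big(1+\frac2N-y^2\Big)+\frac{u^2y}{64}\Big(1-y^2+\frac{2(N-1)}{N^2}\Big)+O(u^3) \tag{2}$$

uniformly in $N$ on the complex disc $|y|\le R$. The displayed coefficients are known [2,11]. The uniform remainder is the new ingredient.

The spectrum also determines the populations $w_n=|\langle E_n|N,0\rangle|^2$ exactly:

$$w_n=2^{-N}\binom Nn\rho(y_n),\qquad\rho(y)=\varepsilon'(y)\prod_{k=0}^N\frac{y-y_k}{\varepsilon(y)-\varepsilon(y_k)}. \tag{3}$$

By Eq. (2), $\ln\rho$ is analytic and $O(uN)$ on the disc.

***Loschmidt amplitude in the complex plane.*** Define

$$I(y)=\tfrac12[(1+y)\ln(1+y)+(1-y)\ln(1-y)],\qquad W=I-N^{-1}\ln\rho.$$

The populations are centered at the minimum $\bar y=O(u)$ of $W$. Write $\bar n=N(1+\bar y)/2$ and $v_n=y_n-\bar y$. For fixed $\alpha>0$, the revival time and cubic coupling are

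$$t_\alpha=-\frac{\pi\alpha N}{4\varepsilon''(\bar y)}=\alpha t^*[1+O(u^2)],\qquad g=\frac{\pi\alpha\kappa}{64}. \tag{4}$$

We study $t=t_\alpha+\tilde t$ with $\tilde t$ bounded, a window of any fixed number of Rabi periods.

Let $\alpha=2p/q$, with $p,q$ coprime and $q\ge2$. The case of Ref. [11] is $p/q=1/2$. We measure time by the phase

$$\theta=\varepsilon'(\bar y)\,t+\frac{\pi p}{2q}(2\bar n-q). \tag{5}$$

For bounded $\kappa$, $t_\alpha-\alpha t^*$ is bounded and $\theta=t+g+\frac{\pi p}{2q}(N-q)+O(1/N)$.

A Gauss-sum decomposition, as in Refs. [4,6], gives the exact formula

$$G(t)=e^{-iN\varepsilon(\bar y)t}\sum_{j=0}^{q-1}b_jA\Big(\theta+\frac{\pi j}q\Big),\qquad A(\vartheta)=\sum_nw_ne^{-iN[\vartheta v_n-\varphi(v_n)]}, \tag{6}$$

which also holds for complex $t$. Here $|b_j|=q^{-1/2}$, and $\varphi(v)\approx gv^3$ is the exact residual phase, defined in Eq. (S5).

***Dynamically generated entangled states.*** For $p/q=1/2$, the overlap of $|\psi(t)\rangle$ with the cat $(|N,0\rangle+i|0,N\rangle)/\sqrt2$ has modulus $|A(\theta)|$. If $UN^{3/2}\to s<\infty$, then

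$$A(0)\to\frac1{\sqrt{2\pi}}\int e^{-\xi^2/2+i\pi s\xi^3/64}\,d\xi. \tag{7}$$

If $UN^{3/2}\to\infty$, then $A\to0$ uniformly in real $\theta$. This confirms the estimate of Ref. [11] as far as the cat is concerned. The DQPTs have different thresholds, as we now show.

***DQPT in the large N limit.*** For $g>0$, introduce

$$\Theta(\eta)=\arctan\eta-3g\eta^2.$$

On the real axis it has a single maximum $\theta_f=\Theta(\eta_f)$, where $6g\eta_f(1+\eta_f^2)=1$.

For $\vartheta\le\theta_f$, let $\eta(\vartheta)$ be the real root of $\Theta(\eta)=\vartheta$ with $\eta\le\eta_f$. For $\vartheta>\theta_f$, there are exactly two roots with $\operatorname{Re}\eta>0$. They are complex conjugates, and either may be taken. Set

$$f(\vartheta)=\operatorname{Re}\big[\tfrac12\ln(1+\eta^2)-2g\eta^3\big]. \tag{8}$$

For $g=0$, set $\theta_f=\pi/2$ and $f=-\ln\cos\vartheta$, with $f=\infty$ for $|\vartheta|\ge\pi/2$.

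**(i)** *Let $N\to\infty$ with $\kappa$ tending to any finite limit. Then $-N^{-1}\ln|G|^2$ converges in measure to the $\pi/q$-periodic function*

$$\lambda(\theta)=2\min\{f(\theta),\,f(\theta-\pi/q)\},\qquad0\le\theta<\pi/q. \tag{9}$$

*The two branches cross at a single point $\theta_c$, where $\lambda$ has a kink. The convergence is locally uniform away from $\theta_c$ and, when $\theta_f<\theta_c$, from $[\theta_f,\theta_c]$.*

At $\kappa=0$, Eq. (9) becomes

$$\lambda=-2\ln\max_j|\cos(\theta+\pi j/q)|.$$

For $q=2$ this is the rate function of Ref. [11], now proved for the full Hamiltonian. The kink survives for every finite $\kappa$ and every $q$.

The pattern of zeros changes at a unique critical coupling $\kappa_c$, determined by $f(\theta_f)=f(\theta_f-\pi/q)$. For $p/q=1/2$, this equation gives $\eta_f\approx1.49$ and $\kappa_c\approx0.71$.

For $\kappa<\kappa_c$, we have $\theta_c<\theta_f$, and a line of zeros crosses the real axis at $\theta_c$.

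For $\kappa>\kappa_c$, we have $\theta_f<\theta_c$, and zeros accumulate along the entire interval $(\theta_f,\theta_c)$. Inside it they lie within $O(1/N)$ of the real axis, with asymptotic spacing $\pi/(N|\operatorname{Im}\eta|)$. The edge of the interval is a second DQPT:

$$\lambda(\theta)=\text{analytic}+\frac43\sqrt{\frac2{|\Theta''(\eta_f)|}}\;(\theta_f-\theta)_+^{3/2}\,[1+O(\theta-\theta_f)]. \tag{10}$$

The slope is continuous there and the curvature diverges. Continuous DQPTs are known in two-dimensional band models, where zeros cover areas [12]. Here the cause is the merger of two saddle points.

***Effects of stronger interactions.*** The time average of $|G|^2$ is $\sum_nw_n^2$, which is of order $N^{-1/2}$. When $\kappa$ diverges, we measure the echo relative to this value.

**(ii)** *Let $\kappa\to\infty$ and $u\to0$. Then, in measure and with period $\pi/q$,*

$$-u\ln\big(\sqrt N\,|G|^2\big)\to\frac{64}{3\pi\alpha}\,\theta,\qquad0<\theta<\pi/q. \tag{11}$$

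*Zeros of $G$ accumulate at every real $\theta$.*

The logarithm of the echo now scales as $J/(UN)$ instead of $N$, and its rate function jumps by $32/(3p)$ once per period. The linear ramp is the envelope of the Airy tail of Ref. [6], here established for the interacting model. If $u\ln N\to0$, the factor $\sqrt N$ can be dropped.

For $N^{-2}\ll U\ll N^{-3/2}$, the cat is therefore asymptotically perfect although the rate per particle vanishes. The estimate $UN^{3/2}\ll J$ of Ref. [11] does not preserve their rate function. For $N^{-3/2}\ll U\ll N^{-1}$, the cat is lost and the singularity in Eq. (11) remains.

**(iii)** *Suppose either that $u$ stays bounded away from zero or that $\alpha$ is irrational. Then, for every fixed interval $\mathcal I$ and all large $N$,*

$$c\le\sqrt N\int_{\mathcal I}|G(t_\alpha+\tilde t)|^2\,d\tilde t\le C, \tag{12}$$

*with positive constants $c,C$. Moreover, $N^{-1}\ln|G|^2\to0$ in measure.*

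No interval of suppressed echo remains in these cases. Both the condition $UN\ll J$ and the rationality of $\alpha$ are thus necessary. This statement concerns the revival windows and $u\le u_1$. It does not exclude the early-time DQPTs of Refs. [8–10].

***Experimental realizations.*** Coupled optical tweezers [13] and double wells realize Eq. (1). In units of the Rabi period $\pi/J$, the waiting time is $t^*=N^2/\kappa$. Reference [11] requires this to greatly exceed $N^2$, whereas result (ii) requires only that it greatly exceed $N$. For example, $N=40$ and $U/J=10^{-3}$ give $u=0.04$ and $\kappa=1.6>\kappa_c$. Our results are asymptotic, and we have not quantified the corrections at such particle numbers.

In summary, the revival-time DQPTs of an interacting interferometer are kinks for $\kappa<\kappa_c$ and acquire an interval of zeros with a $3/2$ edge for $\kappa>\kappa_c$. They become subextensive jumps for $1\ll\kappa\ll N$ and end at the mean-field scale $UN\sim J$.

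---

# Supplemental Material

We derive the spectrum and the summation formulas, then prove results (i)–(iii). Constants may depend on $\alpha$, the time window and $R$, but not on $N$ or $u$.

## Eigenstates and energy spectrum

**The eigenvalues are simple for complex $|u|\le1/20$.** Represent $|N-j,j\rangle$ by $\binom Nj^{1/2}x^j$. Then

$$\hat H=-(1-x^2)\partial_x-Nx+U(x\partial_x-N/2)^2 .$$

This matrix is tridiagonal with nonzero off-diagonal entries. Hence an eigenvector $\psi(x)$ has degree exactly $N$, can be normalized by $\psi(0)=1$, and is then a continuous function of $(u,E)$.

We use a Riccati equation, as in Ref. [14]. With $x=e^s$, $\omega=\cosh s$ and $Y=x\psi'/(N\psi)-1/2$, the eigenvalue equation reads

$$\frac uN\frac{dY}{d\omega}=-2Y+\frac{E/N+\omega}{\sinh s}-\frac{uY^2}{\sinh s}. \tag{S1}$$

Let $u\ne0$, and let $x_0\neq0$ be imaginary, so that $\omega_0$ is imaginary. Seen from $\omega_0$, each disc $|\omega\mp1|<1/3$ subtends an angle at most $2\arcsin(1/3)<\pi/4$. There is therefore a ray

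$$\omega=\omega_0+\zeta r,\qquad r\le0,\quad|\zeta|=1,\quad|\arg(\zeta/u)|\le\pi/4,$$

that avoids both discs.

On this ray $|\sinh s|\ge2/3$. Since $|E|/N\le1+|u|/4$, the middle term of Eq. (S1) has modulus below $4$. Wherever $|Y|=4$,

$$\frac{d|Y|}{dr}\le\frac N{|u|}\big(-4\sqrt2+4+24|u|\big)<0.$$

As $r\to-\infty$, $x$ tends to $0$ or $\infty$, so $|Y|\to1/2$. Thus $|Y|\le4$ on the whole ray. A zero of $\psi$ would be a pole of $Y$, so $\psi(x_0)\ne0$.

No zero of $\psi$ can therefore cross the imaginary axis. Follow the eigenvalues continuously along a path from $u=0$, where $\psi=(1+x)^{N-n}(1-x)^n$. The $n$th eigenvector always has exactly $n$ zeros in the right half-plane, so the $N+1$ eigenvalues remain distinct. Each is consequently analytic on the disc $|u|\le1/20$.

**Continuation in the level index.** Write $E_n/N=\sum_ku^k\varepsilon_k(y_n)$, where $\varepsilon_k$ is the interpolating polynomial of degree at most $N$. Cauchy's estimate gives $|\varepsilon_k(y_n)|\le2\cdot20^k$.

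In the unperturbed basis $|n)=(\hat a_1^\dagger+\hat a_2^\dagger)^{N-n}(\hat a_1^\dagger-\hat a_2^\dagger)^n|0\rangle$,

$$(\hat n_1-\hat n_2)|n)=(N-n)|n+1)+n|n-1).$$

The matrix elements of the interaction are thus quadratic in $n$ and vanish for steps leaving $0\le n\le N$. The energy denominators do not depend on $n$. Order $k$ of the Rayleigh–Schrödinger series is therefore a polynomial in $n$ of degree at most $2k$, so $\deg\varepsilon_k\le d\equiv\min(2k,N)$.

For $k\ge1$, choose $d+1$ of the nodes $y_n$ with equal spacing $(2/N)\lfloor N/d\rfloor\ge1/d$. For $|y|\le R$, Lagrange's formula gives

$$|\varepsilon_k(y)|\le2\cdot20^k\sum_{j=0}^d\frac{[(R+1)d]^d}{j!\,(d-j)!}\le2\cdot20^k\,[2e(R+1)]^{2k}.$$

The series converges geometrically for small $u$, uniformly in $N$. Its first terms are, with $m=n-N/2$,

$$E_n=2m+\frac U2\Big(\frac{N^2+2N}4-m^2\Big)+\frac{U^2m}{16}\Big(\frac{N^2}2+N-1-2m^2\Big)+\dots$$

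This proves Eq. (2). The remainder can be differentiated, by Cauchy's estimate on a larger disc.

**Populations.** We use a standard identity for mirror-symmetric tridiagonal matrices [15]. Cramer's rule gives

$$\langle0,N|(E-\hat H)^{-1}|N,0\rangle=\frac{(-1)^NN!}{\prod_k(E-E_k)}.$$

The state $|E_n\rangle$ has parity $(-1)^n$ under exchange of the modes, so the residue at $E_n$ is $(-1)^nw_n$. Hence $w_n=N!/\prod_{k\ne n}|E_n-E_k|$, which is Eq. (3). Every factor of $\rho$ is $1+O(u)$.

## Summation formulas

**Weights.** Let $\nu=N(1+y)/2$. The function $\binom N\nu$ is entire in $\nu$ and vanishes at integers outside $[0,N]$. Stirling's formula gives

$$2^{-N}\binom N\nu=\sqrt{\frac2{\pi N(1-y^2)}}\;e^{-NI(y)}\,[1+O(1/N)], \tag{S2}$$

uniformly on compact subsets of the plane cut along real $|y|\ge1$. The Stirling and reflection formulas also give $|\Gamma(1+z)|^{-1}\le C|(e/z)^z|$ for all $z$. The left side of Eq. (S2) is therefore $O(\sqrt N\,e^{-N\operatorname{Re}I})$ everywhere.

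For small $u_1$, we have $W''\ge1/2$ on $(-1,1)$ and $\sigma^{-2}\equiv W''(\bar y)=1+O(u)$. The normalization $\sum_nw_n=1$ then gives $NW(\bar y)=O(1)$ and, with $\xi=\sqrt Nv_n$,

$$w_n\le CN^{-1/2}e^{-\xi^2/5},\qquad w_n=\sqrt{\frac2{\pi N\sigma^2}}\,e^{-\xi^2/2\sigma^2}[1+o(1)]\quad\text{for bounded }\xi. \tag{S3}$$

The second difference of $\ln\binom Nn$ is at most $-c/N$, while that of $\ln\rho(y_n)$ is $O(u/N)$. Thus $w_n$ is log-concave.

**Phases.** For every real $\alpha>0$, Eq. (4) gives the identity

$$-tE_n=-Nt\,\varepsilon(\bar y)-Nt\,\varepsilon'(\bar y)v_n+\frac{\pi\alpha}2(n-\bar n)^2+N\varphi(v_n), \tag{S4}$$

where

$$\varphi(v)=-t\,[\varepsilon(\bar y+v)-\varepsilon(\bar y)-\varepsilon'(\bar y)v]+\tfrac12t_\alpha\varepsilon''(\bar y)v^2. \tag{S5}$$

By Eq. (2),

$$\varphi(0)=\varphi'(0)=0,\qquad\varphi''(v)=6gv\,[1+O(u)]+O(u\tilde t). \tag{S6}$$

For $\alpha=2p/q$, write

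$$(n-\bar n)^2=n(n-q)+(q-2\bar n)(n-\bar n)+\text{const}.$$

The sequence $e^{i\pi pn(n-q)/q}$ has period $q$, and its autocorrelation vanishes at shifts not divisible by $q$. Its $q$ Fourier coefficients therefore have modulus $q^{-1/2}$. Inserting this Fourier series gives Eqs. (5) and (6).

Since $A(\vartheta+\pi)$ equals $A(\vartheta)$ times a constant phase, relabeling the terms lets us take $0\le\operatorname{Re}\theta<\pi/q$.

**Poisson formula.** Let $h$ be analytic and $a<b$ half-integers. Apply the residue theorem to $h(\nu)/(e^{2\pi i\nu}-1)$ and expand a finite geometric series:

$$\sum_{a<n<b}h(n)=\sum_{|k|\le K}\int_a^bh(\nu)e^{-2\pi ik\nu}d\nu+\sum_\pm\int_{\Gamma_\pm}\frac{h(\nu)e^{\pm2\pi i(K+1)\nu}}{1-e^{\pm2\pi i\nu}}\,d\nu. \tag{S7}$$

Here $\Gamma_\pm$ are rectangular paths from $a$ to $b$ in the upper and lower half-planes. If their height is at least one, the denominators have modulus at least $1/2$.

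Applied to Eq. (6), this gives integrals $B(\vartheta)$ of the summand of $A$, at finitely many points $\vartheta\in\theta+(\pi/q)\mathbb Z$. Each has a coefficient of modulus $q^{-1/2}$.

## Saddle points at finite κ

For bounded $\kappa$, both $N\bar y$ and $\ln\rho$ are bounded, and $N\varphi(y-\bar y)=Ngy^3+O(1)$. The integrand of $B(\vartheta)$ is therefore governed by $e^{-NF}$, where

$$F(y)=I(y)+i\vartheta y-igy^3 .$$

Take the endpoints in Eq. (S7) at $y=\pm X+O(1/N)$, with $X>1$ large. The sum is unchanged because the binomial coefficient vanishes at the added integers.

On the real axis, $\operatorname{Re}F=\operatorname{Re}I$ increases with $|y|$ and tends to infinity. Take $\Gamma_\pm$ of height one in $y$. For $K$ large enough, depending on $X$, the remainders are $O(e^{-N\operatorname{Re}I(X)+o(N)})$. They are negligible once $X$ is large. All contours below are independent of $N$. Since $u\to0$, Eq. (2) holds on a disc containing them.

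With $y=-i\eta$, we have $F'=i[\vartheta-\Theta(\eta)]$. At a saddle,

$$F=\tfrac12\ln(1+\eta^2)-2g\eta^3,$$

and stationarity gives

$$\partial_\vartheta f=\operatorname{Re}\eta,\qquad\partial_gf=\operatorname{Re}\eta^3. \tag{S8}$$

We now construct a contour from $-X$ to $X$ on which $\operatorname{Re}F$ attains its minimum $f(\vartheta)$ only at the saddles used in Eq. (8).

**Case $\vartheta\le0$.** The saddle is $y=ih$ with $h=-\eta\ge0$. On the horizontal line through it,

$$\partial_x\operatorname{Re}F(x+ih)=\operatorname{Re}\operatorname{artanh}(x+ih)+6gxh,$$

which has the sign of $x$. On the vertical sides at $x=\pm X$, with $X\ge h$, we have $\operatorname{Re}F\ge\operatorname{Re}I(X)-\pi h/2$. This rectangular path has the required property for large $X$. For $g=0$ and $0<\vartheta<\pi/2$, its reflection in the real axis works.

**Case $\vartheta>0$, $g>0$.** We first count the roots of $\Theta(\eta)=\vartheta$ in $\operatorname{Re}\eta>0$. On a large semicircle, the argument of $\Theta-\vartheta\approx-3g\eta^2$ increases by $2\pi$. On the imaginary axis, indented at $\pm i$, $\operatorname{Im}\Theta$ has the sign of $\operatorname{Im}\eta$, and $\Theta(0)-\vartheta<0$. That part of the boundary contributes another $2\pi$. There are thus exactly two roots, real for $\vartheta<\theta_f$ and complex conjugate for $\vartheta>\theta_f$.

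Because $F(-y^*)=F(y)^*$, it suffices to work in the quadrant $\operatorname{Re}y>0$, $\operatorname{Im}y<0$. Consider a curve of steepest ascent of $\operatorname{Re}F$ that starts at the saddle $\eta(\vartheta)$ and enters this quadrant. Along it, $\operatorname{Im}F$ is constant.

The curve meets no other saddle, since the second real root, when present, has smaller $F$. It cannot reach the imaginary axis, which is invariant under the gradient flow. It must therefore end on the positive real axis or escape to infinity. Since $F\sim-igy^3$, escape is possible only in the direction $\arg y=-\pi/2$.

*If $\vartheta<\theta_f$,* the saddle is on the imaginary axis and $F''=\Theta'(\eta)>0$. The curve leaves horizontally, with $\operatorname{Im}F=0$. It cannot escape: far out near $\arg y=-\pi/2$ we have $\partial_x\operatorname{Im}F>0$, so $\operatorname{Im}F$ vanishes only on the axis. The curve therefore ends on the real axis. Continue along that axis to $X$ and add the mirror image.

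*If $\vartheta>\theta_f$,* two ascent curves leave the saddle in the quadrant. Suppose both ended on the real axis, or both escaped. We could join them by a segment on which $\operatorname{Re}F>f$. The enclosed region would contain a descent direction of the saddle, contradicting the minimum principle for $\operatorname{Re}F$. Hence one curve reaches the real axis and the other escapes. Continue the first to $X$, and join the second to its mirror image by a distant horizontal segment.

**Rate function.** By Eq. (S2) and Laplace's method, each saddle contributes $c_Ne^{-NF}[1+O(1/N)]$. Here $F$ is evaluated at the actual value of $g$ for that $N$, and $c_N$ is analytic in $\theta$ and bounded above and below in modulus. The saddles are nondegenerate for $\vartheta\ne\theta_f$. Small local deformations of the contours make the result uniform in a complex neighborhood of $\theta$ and a neighborhood of the limiting $g$.

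By Eq. (S8), $f$ is strictly decreasing for $\vartheta<0$ and strictly increasing for $\vartheta>0$, with $f(0)=0$. Only $\vartheta=\theta$ and $\vartheta=\theta-\pi/q$ can dominate. Their rates cross once, with slopes of opposite sign.

Each contour lies in the closed half-plane where $\operatorname{Re}F$ is nondecreasing in $|\vartheta|$. Every subdominant term is therefore bounded using a contour built for a smaller $|\vartheta|$ whose rate still exceeds the dominant one. These contours can be chosen independently of $K$. This proves Eq. (9) wherever one saddle dominates.

**Zeros.** Near $\theta_c$ when $\theta_c<\theta_f$, and inside $(\theta_f,\theta_c)$ otherwise, exactly two contributions $T_1,T_2$ dominate. They satisfy

$$\frac d{d\theta}\ln\frac{T_1}{T_2}=-N(\eta_1-\eta_2)+O(1). \tag{S9}$$

Rouché's theorem, on circles of radius of order $1/N$, places a zero of $G$ next to each solution of $T_1=-T_2$.

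In the first case $\eta_1-\eta_2$ is real, so the line of zeros crosses the real axis perpendicularly. In the second case $\eta_2=\eta_1^*$, and $|T_1/T_2|$ is bounded above and below for real $\theta$. This gives the stated distance and spacing.

In the second case the relative phase also rotates at a rate of order $N$. Outside a fraction $O(\delta)$ of the times, $|T_1+T_2|\ge\delta\max|T_i|$. Convergence in measure follows.

**Edge and critical coupling.** Near the fold, $\eta$ is a real power series in $\sqrt{\theta_f-\vartheta}$:

$$\eta=\eta_f-\sqrt{2(\theta_f-\vartheta)/|\Theta''(\eta_f)|}+\dots$$

The odd powers are imaginary for $\vartheta>\theta_f$. Integrating Eq. (S8) gives Eq. (10).

As $g$ increases, $\theta_f$ decreases from $\pi/2$ to $0$, with $d\theta_f/dg=-3\eta_f^2$. On the range where $\theta_f<\pi/q$, put

$$D(g)=f(\theta_f-\pi/q)-f(\theta_f),\qquad\eta_-=\eta(\theta_f-\pi/q)<0 .$$

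Then $\theta_f<\theta_c$ exactly when $D>0$. At the lower end of this range, $D<0$. For large $g$, $D>0$, because its two terms are of order $g^{-1/2}$ and $g^{-2}$. Equation (S8) gives

$$D'=(\eta_--\eta_f)^2(\eta_-+2\eta_f).$$

At a zero of $D$, Eq. (8) forces $|\eta_-|<\eta_f$, so $D'>0$. The zero is therefore unique.

## Results for diverging κ

Let $g\to\infty$ and $u\to0$, and define

$$x=\sqrt g\,v,\qquad M=N/g=\frac{64}{\pi\alpha u},\qquad\Lambda=N/\sqrt g .$$

Then $\Lambda\gg M\gg1$. Fix $\theta_0\in(0,\pi/q)$ and choose $L\in[2,3]$ with $3L^2\notin\theta_0+(\pi/q)\mathbb Z$. We take $\operatorname{Re}\theta$ near $\theta_0$ and $|\operatorname{Im}\theta|\le\delta g^{-1/2}$, with $\delta$ small.

**Tails.** Van der Corput's estimate [16] states that if a real phase satisfies $\mu\le|\phi''|\le C\mu$ on an interval of length $\ell$, then

$$\Big|\sum_ne^{i\phi(n)}\Big|\le C'(\ell\mu^{1/2}+\mu^{-1/2}). \tag{S10}$$

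Consider the blocks $k\le|x|\le k+1$, with $k=L,L+1,\dots$. They have $\ell=\Lambda/2$, and Eq. (S6) gives $\mu\asymp k/\Lambda$.

The moduli of the summands of $A$ are log-concave in $n$, hence unimodal. Summation by parts and Eq. (S3) bound each block by

$$Cg^{-1/4}\sqrt k\;e^{-Mk^2/5+O(\delta Mk)}.$$

The total tail is $O(g^{-1/4}e^{-ML^2/6})$.

**Central part.** Apply Eq. (S7) on $|x|\le L$, moving the endpoints to the nearest half-integer values of $\nu$. Apart from a factor of order $N^{-1/2}$, the integrand is $e^{-i\Lambda\Psi-MV}$, where

$$\Psi=\vartheta x-\sqrt g\,\varphi(x/\sqrt g)\to\vartheta x-x^3,\qquad V=g\,[W(\bar y+x/\sqrt g)-W(\bar y)]\to x^2/2 .$$

The convergence is uniform on complex discs. For real times, both functions are real on the real axis.

Deform the path to $x-i\beta\Psi'(x)$, with $\beta>0$ small and fixed, and join it vertically to the endpoints. On the deformed path, $\operatorname{Re}(i\Psi)\ge c\,\Psi'(x)^2$. Away from the stationary points and the vertical segments, the integrand is therefore $O(e^{-c\Lambda})$.

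The vertical segments contribute $O(N^{-1/2}e^{-ML^2/3})$. So do the remainders in Eq. (S7), for a sufficiently large fixed $K$.

Stationary points occur in $|x|<L$ only for $0<\vartheta<3L^2$, at $x_\pm=\pm\sqrt{\vartheta/3}+o(1)$. The term $MV$ displaces the saddles by $O(g^{-1/2})$ and changes the critical exponent by $-MV(x_\pm)+O(M/\sqrt g)$. For real times, Laplace's method gives two contributions with

$$|T_\pm|=g^{-1/4}e^{-M\vartheta/6+o(M)}.$$

The smallest positive $\vartheta$, namely $\theta$, dominates. The allowed imaginary part of $\theta$ changes these exponents by only $O(\delta M)$, so the same pair dominates in that strip. Furthermore,

$$\frac d{d\theta}\ln\frac{T_+}{T_-}=-2i\Lambda\sqrt{\theta/3}\,[1+o(1)].$$

The phase argument following Eq. (S9) now gives $\ln(\sqrt N|G|^2)=-M\theta/3+o(M)$ in measure, which is Eq. (11).

On the real axis, $\ln|T_+/T_-|=o(M)$. The solutions of $T_+=-T_-$ therefore lie at $|\operatorname{Im}\theta|=o(M/\Lambda)=o(g^{-1/2})$, spaced by $O(1/\Lambda)$. Rouché's theorem gives the zeros claimed in (ii).

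## Overlaps with the cat states

For $p/q=1/2$,

$$e^{i\pi n(n-2)/2}=e^{-i\pi/4}\,\frac{1+i(-1)^n}{\sqrt2},$$

and $(-1)^n$ is the eigenvalue of mode exchange. Equation (S4) then shows that the overlap with the cat has modulus $|A(\theta)|$.

If $UN^{3/2}\to s$, then $N\varphi\to\pi s\xi^3/64$ for bounded $\xi$, and Eq. (S3) gives Eq. (7).

If $UN^{3/2}\to\infty$, discard $|\xi|<\delta$ and $|\xi|>1/\delta$, which carry weight $O(\delta)$. On the rest, apply Eq. (S10) with $\ell\asymp\sqrt N$ and $\mu\asymp U\sqrt N$. Summation by parts gives a bound of order

$$(U\sqrt N)^{1/2}+(UN^{3/2})^{-1/2}\to0,$$

uniformly in real $\theta$. Finally, let $\delta\to0$.

## Absence of transitions

For a Schwartz function $\chi$ with Fourier transform $\hat\chi$,

$$\int|G(t_\alpha+\tilde t)|^2\chi(\tilde t)\,d\tilde t=\sum_d\sum_nw_nw_{n+d}\,e^{-it_\alpha(E_{n+d}-E_n)}\,\hat\chi(E_{n+d}-E_n).$$

We have $|E_{n+d}-E_n|\ge|d|$ and $\sum_nw_nw_{n+d}=O(N^{-1/2})$. After multiplying by $\sqrt N$, we may therefore take the limit separately for each $d$.

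Put $\gamma=\varphi'''(0)/(6N)$ at $\tilde t=0$, so that $\gamma=\frac{\pi\alpha u}{64}[1+O(u)]$. Pass to a subsequence on which $\sigma$, $\gamma$, $\varepsilon'(\bar y)$ and, for rational $\alpha$, $\theta(t_\alpha)\bmod\pi$ converge. For bounded $\xi$, Eq. (S4) gives

$$-t_\alpha(E_{n+d}-E_n)=-2d\,t_\alpha\varepsilon'(\bar y)+\pi\alpha d(n-\bar n)+\tfrac{\pi\alpha}2d^2+6d\gamma\xi^2+o(1).$$

Unless $\alpha d$ is an even integer, the factor $e^{i\pi\alpha dn}$ averages to zero against the smooth envelope in Eq. (S3). This follows by approximating the envelope by a step function and summing geometric series.

For irrational $\alpha$, only $d=0$ survives, and $\sqrt N|G|^2$ converges weakly to the constant $1/(\sigma\sqrt\pi)$.

For $\alpha=2p/q$, now with any $q\ge1$, the multiples of $q$ survive. Since $\gamma>0$ in the limit, the weak limit is

$$\frac1{\pi\sigma^2}\sum_{d\in q\mathbb Z}\int e^{-\xi^2/\sigma^2-2id(\theta-3\gamma\xi^2)}d\xi=\frac1{q\sigma^2}\sum_{\substack{\vartheta\in\theta+(\pi/q)\mathbb Z\\ \vartheta>0}}\frac{e^{-\vartheta/(3\gamma\sigma^2)}}{\sqrt{3\gamma\vartheta}}.$$

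In both cases the limit is strictly positive and locally integrable. Every subsequence has such a further subsequence, so Eq. (12) follows.

It remains to show that the rate vanishes. Cartan's estimate [17] applies to a function $h$ analytic in $|z|\le2er$ with $|h(0)|=1$. It states that

$$\ln|h(z)|\ge-C_\delta\ln\max_{|z|\le2er}|h|$$

in $|z|\le r$, outside discs whose radii sum to at most $\delta r$.

Divide the time window into intervals of length $r$. By Eq. (12), each contains a point where $|G|\ge cN^{-1/4}$. Also, $|G(t+i\tau)|\le e^{2N|\tau|}$. Centering Cartan's estimate at these points gives

$$0\ge N^{-1}\ln|G|\ge-C'_\delta\,r-o(1)$$

outside a fraction $2\delta$ of the window. Letting $r\to0$ and then $\delta\to0$ completes the proof of (iii).
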